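# Perfect matchings of the triangle graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangle graph $T_n$ is the part of the triangular lattice lying in an equilateral triangle with $n$ vertices on each side. Problem 17 on Propp's list asks for its number of perfect matchings $\mathrm M(T_n)$, which vanishes unless $n=4k$ or $n=4k-1$. We give a formula in both cases. For $n=4k$, an explicit change of basis reduces the Kasteleyn matrix to the smaller triangle $T_{2k-1}$, and $\mathrm M(T_n)$ is a product of sums of cosines. For $n=4k-1$, a second change of basis expresses $\mathrm M(T_n)^2$ as a product over the roots of an explicit polynomial.

We also prove the two patterns noticed by Propp. The exact power of 2 dividing $\mathrm M(T_n)$ is $2^k$, and $\mathrm M(T_{4k})/2^k$ is a square times a small factor, which we identify. Finally, we determine $\mathrm M(T_n)$ asymptotically, with exponentially small relative error.

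## Introduction

The triangle graph $T_n$ has $n(n+1)/2$ vertices, so it can have a perfect matching only if $n\equiv0,3\pmod 4$. For $n=3,4,7,8,11,12$ the numbers of perfect matchings are
$$2,\quad 6,\quad 2196,\quad 37004,\quad 2317631400,\quad 216893681800 .$$
Propp [9, Problem 17] asked for these numbers in general. He observed that the power of 2 in $\mathrm M(T_n)$ appears to be $2^{\lfloor (n+1)/4\rfloor}$. He also observed that when 4 divides $n$, the remaining factor appears to be a square times a small number.

To our knowledge no formula has been found in either residue class. The graph is not bipartite, and its free boundary prevents the Fourier computation that gives the dimer entropy of the triangular lattice [5]. Product formulas for triangular regions were obtained by Kenyon, Propp and Wilson [8, §6.9] and recently by Yan [11], but these concern spanning trees and bipartite graphs. Lower bounds on the power of 2 in a matching count are available by general methods [1], [2]. For recent work on divisibility questions from Propp's list, see Dunkelberg [4].

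Our starting point is an idea of Ciucu [3]. He reduces the square grid to two copies of a smaller graph and a path, by passing to a basis in which most vectors are signed sums of the neighbors of a vertex. This accounts for a square factor accompanied by a small one, which he calls linear squarishness. We apply the idea to a Kasteleyn matrix instead of an adjacency matrix, and use bases of determinant $\pm1$ so that the number of matchings is preserved.

Section 1 constructs the matrix. Section 2 treats $n=4k$ and explains Propp's square, and Section 3 finds the power of 2. Section 4 treats $n=4k-1$; there the answer is a resultant, and we do not obtain a trigonometric product. Section 5 shows that both classes obey the same asymptotic formula. We end with some open problems.

## 1. A Kasteleyn matrix whose square splits over four sublattices

Identify the triangular lattice with $\mathbb Z^2$, using axes at an angle of $60^\circ$. The neighbors of $(a,b)$ are $(a\pm1,b)$, $(a\pm1,b\mp1)$ and $(a,b\pm1)$. Put $N=n+2$ and $c=N-a-b$. Then $T_n$ is induced by the points with $a,b,c\ge1$. We write $e_x$ for the indicator function of the point $x$.

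For a function $\phi$ on the lattice, let
$$\begin{aligned}
S_1\phi(a,b)&=\phi(a+1,b)+\phi(a-1,b),\\
S_2\phi(a,b)&=\phi(a+1,b-1)+\phi(a-1,b+1),\\
S_3\phi(a,b)&=\phi(a,b+1)+\phi(a,b-1),
\end{aligned}$$
and define
$$K\phi(a,b)=\begin{cases}
(-S_1-S_2-S_3)\phi(a,b),& a\text{ even},\ b\text{ even},\\
(S_1+S_2-S_3)\phi(a,b),& a\text{ odd},\ b\text{ even},\\
(-S_1+S_2+S_3)\phi(a,b),& a\text{ odd},\ b\text{ odd},\\
(S_1-S_2+S_3)\phi(a,b),& a\text{ even},\ b\text{ odd}.
\end{cases}\tag{1.1}$$
Let $K_n$ be the principal submatrix of $K$ indexed by $T_n$.

We use Kasteleyn's theorem [7]: if a connected plane graph is oriented so that each bounded face has an odd number of clockwise edges, then the determinant of its skew adjacency matrix is the square of its number of perfect matchings.

**Lemma 1.1.** *(a) $K$ is skew-symmetric, and $\det K_n=\mathrm M(T_n)^2$.*

*(b) $-K^2e_x=6e_x+\sum_d e_{x+2d}$, where $d$ runs over the six unit steps.*

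*(c) A translation or $120^\circ$ rotation of the lattice carries $K$ to $DKD$, for some diagonal matrix $D$ with entries $\pm1$.*

*Proof.* Let $\gamma(x)$ be the quaternion $1,\mathbf i,\mathbf j,\mathbf k$ in the four cases of (1.1), respectively. Then (1.1) says that
$$K=\gamma^{-1}(\mathbf iS_1+\mathbf jS_2+\mathbf kS_3)\gamma .$$
Quaternionic conjugation gives $K_{yx}=-K_{xy}$. Going counterclockwise around any face, the directions occur in the cyclic order $\mathbf i,\mathbf j,\mathbf k$, so the entries of $K$ along the face have product $\mathbf{ijk}=-1$. Kasteleyn's theorem gives (a).

The $S_i$ commute while $\mathbf i,\mathbf j,\mathbf k$ anticommute. Hence $K^2=-(S_1^2+S_2^2+S_3^2)$, which is (b).

In (c), the transformed matrix has the same face products as $K$. The ratios of corresponding entries thus have product 1 around every face, so they are of the form $D_xD_y$. $\square$

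Identities like (b) are classical for the square lattice, and (b) is implicit in [5].

## 2. Triangles of order $4k$

Denote by $A_m$ the adjacency matrix of $T_m$.

**Theorem 2.1.** *For all $k\ge1$,*
$$\mathrm M(T_{4k})=\det(6I+A_{2k-1}).\tag{2.1}$$

We first draw two corollaries, and then give the proof.

The spectrum of $A_m$ is classical (compare [8, §6.9]), and we recall its derivation. Put $h=m+2$. Let $\Gamma_h$ be the group of triples $y=(y_1,y_2,y_3)$ with $y_1y_2y_3=1$ and $y_1^h=y_2^h=y_3^h$. For $y\in\Gamma_h$ with distinct entries, set
$$\chi_y(a,b)=\sum_{\pi\in\mathfrak S_3}\operatorname{sgn}(\pi)\,y_{\pi(1)}^{\,a}\,y_{\pi(3)}^{-b}.$$
This function vanishes on the lines $a=0$, $b=0$ and $a+b=h$. Its value at $(1,1)$ is a nonzero Vandermonde determinant.

Write $A_m=X+X^{\mathsf T}$, where $X$ sums a function over the three steps $(1,0),(-1,1),(0,-1)$. Then $\chi_y$ is an eigenvector of $X$ and of $X^{\mathsf T}$, with eigenvalues $\sum y_i$ and $\sum y_i^{-1}$. These two numbers determine $y$ up to order.

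Up to order, the admissible triples are
$$(\xi^{2i+j},\ \xi^{j-i},\ \xi^{-i-2j}),\qquad \xi=e^{2\pi\sqrt{-1}/(3h)},\quad (i,j)\in T_m ,$$
each occurring once. The corresponding functions $\chi_{ij}$ therefore form a basis, and the eigenvalues of $6I+A_m$ are
$$\lambda_{ij}=6+2\cos\frac{2\pi(2i+j)}{3h}+2\cos\frac{2\pi(j-i)}{3h}+2\cos\frac{2\pi(i+2j)}{3h}.\tag{2.2}$$
They are positive, since $\lambda_{ij}=\sum_r|1+y_r|^2$ and the $y_r$ cannot all equal $-1$.

**Corollary 2.2.** *With $h=2k+1$ in (2.2),*
$$\mathrm M(T_{4k})=\prod_{i,j\ge1,\ i+j\le 2k}\lambda_{ij}.\tag{2.3}$$

**Corollary 2.3.** *Let $\sigma_0=1$, $\sigma_1=3$ and $\sigma_{k+1}=4\sigma_k-\sigma_{k-1}$. Then*
$$\mathrm M(T_{4k})=2^k\,\sigma_k\,\ell_k^2\tag{2.4}$$
*for an integer $\ell_k$.*

*Proof.* We have $\lambda_{ij}=\lambda_{ji}$ and $\chi_{ij}(b,a)=\chi_{ji}(a,b)$. So the functions $\chi_{ij}-\chi_{ji}$ with $i<j$ form a basis of the functions that are odd under $(a,b)\mapsto(b,a)$. The product $\ell_k=\prod_{i<j}\lambda_{ij}$ is the determinant of $6I+A_{2k-1}$ on this space. It is an integer, because the operator preserves integer-valued odd functions.

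If $z+z^{-1}=4$, the remaining factors of (2.3) give
$$\prod_{i=1}^k\Big(8+4\cos\frac{2\pi i}{2k+1}\Big)=2^k\,\frac{z^{k+1}+z^{-k}}{z+1}=2^k\sigma_k.\qquad\square$$

The small factors are thus $3,11,41,153,\dots$. For instance, $\mathrm M(T_8)=2^2\cdot11\cdot29^2$ and $\mathrm M(T_{12})=2^3\cdot41\cdot25715^2$.

*Proof of Theorem 2.1.* Let $n=4k$, and let $V$ be the set of vertices of $T_n$ with $a$ and $b$ even. Then $c$ is even too, so all six neighbors of a vertex of $V$ lie in $T_n$. Halving coordinates identifies $V$ with $T_{2k-1}$. We regard $L=6I+A_{2k-1}$ as indexed by $V$.

For $v\in V$, define
$$f_v=\sum_{x\text{ adjacent to }v}e_x.\tag{2.5}$$
Let $W$ consist of the vertices of $T_n$ with $b$ odd, together with those having $b$ even and $c=1$.

By Lemma 2.4 below, the vectors $e_v$, $f_v$ ($v\in V$) and $e_x$ ($x\in W$) are the columns of a matrix $P$ of determinant $\pm1$. The same lemma shows that
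$$P^{\mathsf T}K_nP=\begin{pmatrix}0&-L&*\\ L&0&0\\ *&0&K_W\end{pmatrix},$$
where $K_W$ is the principal submatrix of $K$ on $W$. By Lemma 2.5, the Pfaffian of $K_W$ has a single nonzero term, so $\det K_W=1$. Hence $\det K_n=(\det L)^2$. Since $\det L>0$, Lemma 1.1(a) gives (2.1). $\square$

**Lemma 2.4.** *For $v\in V$,*
$$K_ne_v=f_v,\qquad K_nf_v=-\sum_{w\in V}L_{wv}\,e_w.\tag{2.6}$$
*The vectors $e_v,f_v$ $(v\in V)$ and $e_x$ $(x\in W)$ form a $\mathbb Z$-basis of the integer-valued functions on $T_n$.*

*Proof.* The first equality follows from the first line of (1.1) and skew-symmetry. The second follows from Lemma 1.1(b) on discarding the points outside $T_n$.

The vertices outside $V\cup W$ are the points $v-(1,0)$ with $v\in V$. Modulo the $e_x$ with $x\in W$, we have
$$f_v\equiv e_{v-(1,0)}+e_{v+(1,0)},$$
and the second term is absent when $v$ is the last vertex of $V$ on its horizontal line. The change of basis is therefore unitriangular. $\square$

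**Lemma 2.5.** *The subgraph induced by $W$ has exactly one perfect matching.*

*Proof.* Fix an odd $b$. The $n-1-b$ vertices on this line with $c\ge3$ have no neighbors in $W$ off the line. Their number is even, so starting from $a=1$ they are forced to be matched in consecutive pairs.

What remains, for each odd $b<n$, is the triangle with vertices $(n-b,b)$, $(n+1-b,b)$ and $(n-b,b+1)$. It is joined to the next triangle by the single edge from $(n-b,b+1)$ to $(n-1-b,b+2)$.

In this chain of $2k$ triangles, a perfect matching must use a connecting edge exactly when an odd number of triangles precede it. These edges cover one vertex of each triangle, and the other two are then matched to each other. $\square$

**Remark 2.6.** Equations (2.6) play the role of [3, Lemma 2.4]: they exhibit an invariant subspace on which the operator is governed by a smaller graph. Theorem 2.1 also resembles Temperley's theorem [10], which counts the matchings of a refined plane graph by a Laplacian determinant of the coarse graph. Here the signless Laplacian $6I+A_{2k-1}$ appears instead.

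## 3. The power of two

**Theorem 3.1.** *If $n=4k-1$ or $n=4k$, then $\mathrm M(T_n)$ is $2^k$ times an odd number.*

*Proof.* We split the functions by a reflection, as in [3, Lemma 1.1]. Let $\epsilon(a,b)=1$ if $a$ and $b$ are both even, and $\epsilon(a,b)=-1$ otherwise. Define $R\phi(a,b)=\epsilon(a,b)\phi(b,a)$. Then $R^2=I$, and (1.1) shows that $RK_n=-K_nR$. So $K_n$ interchanges the eigenspaces $U^+$ and $U^-$ of $R$.

The vertices on the axis are $(a,a)$ with $1\le a\le 2k$. As coordinates on $U^+$ take the values at the vertices with $a>b$ and at the $k$ axis vertices with $a$ even. On $U^-$ do the same, using the $k$ axis vertices with $a$ odd.

Let $B$ be the matrix of $K_n:U^-\to U^+$ in these coordinates. In both spaces the squared norm weights the off-axis coordinates by 2 and the axis coordinates by 1. Skew-symmetry then gives $\det K_n=(\det B)^2$, so $\mathrm M(T_n)=|\det B|$.

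For $\phi\in U^-$ and $a$ even, we have
$$K_n\phi(a,a)=-2\,[\phi(a+1,a)+\phi(a+1,a-1)+\phi(a,a-1)].\tag{3.1}$$
Dividing these $k$ rows of $B$ by 2 leaves an integer matrix. A vector in its kernel modulo 2 extends by symmetry to a function satisfying the hypotheses of Lemma 3.2. That kernel is thus trivial, and the determinant is odd. $\square$

**Lemma 3.2.** *Let $n\in\{4k-1,4k\}$, and let $\phi:T_n\to\mathbb F_2$ be extended by zero. Suppose that its sum over the neighbors of each vertex of $T_n$ is zero. Suppose also that for $a=2,4,\dots,2k$, both $\phi(a,a)$ and the bracket in (3.1) vanish. Then $\phi=0$.*

*Proof.* Choose $\theta:\{0,\dots,N\}\to\mathbb F_2$ with $\theta(0)=0$ and
$$\theta(a)+\theta(1)+\theta(a+1)=\phi(a,1),\qquad 1\le a\le N-1.$$
The function $\theta(a)+\theta(b)+\theta(a+b)$ has zero neighbor sums, and it agrees with $\phi$ on the lines $a=0$, $b=0$ and $b=1$. The equation at $(a,b)$ determines the value at $(a,b+1)$ from the value at $(a-1,b+1)$ and those on lower lines. Therefore
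$$\phi(a,b)=\theta(a)+\theta(b)+\theta(a+b),\qquad a,b\ge0,\quad a+b\le N.$$

In particular, $\theta(a)+\theta(N-a)=\theta(N)$. If $N$ is even, taking $a=N/2$ gives $\theta(N)=0$. If $N$ is odd, we can arrange $\theta(N)=0$ by adding to $\theta$ the function $m\mapsto m\bmod 2$, which does not change $\phi$. So $\theta(m)=\theta(N-m)$. The conditions on the axis become
$$\theta(4j)=0,\qquad\theta(4j-1)=\theta(4j+1),\qquad 1\le j\le k.\tag{3.2}$$

Suppose $N=4k+1$. By symmetry, $\theta$ vanishes on the residue class 1 modulo 4 as well as on the class 0. By (3.2) it vanishes on the class 3, and by symmetry on the class 2.

Suppose $N=4k+2$. By symmetry, $\theta$ vanishes at all even arguments. Then (3.2) and its mirror image show that $\theta$ is constant on the odd arguments.

In both cases $\phi=0$. $\square$

In particular, $\sigma_k$ and $\ell_k$ in (2.4) are odd. This completes the proof of Propp's two observations.

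## 4. Triangles of order $4k-1$

When $n$ is odd, each of the four sublattices meets the boundary, so the argument of Section 2 does not apply.

Let $t$ be an indeterminate and put $q=3/t-t$. Define Laurent polynomials by $F_0=-1$, $F_1=t$, $F_2=-t^2-2t$ and
$$F_{j+1}=(q-3)F_j+(q+3)F_{j-1}+F_{j-2}.\tag{4.1}$$
Thus $F_3=t^3+4t^2+6t-4$. By induction, for $j\ge3$ the highest term of $F_j$ is $(-1)^{j-1}t^j$ and its lowest term is $-4\cdot3^{j-3}t^{3-j}$. So $F_j$ has $2j-3$ nonzero roots, counted with multiplicity.

**Theorem 4.1.** *Let $n=4k-1$, and let $\tau_1,\dots,\tau_n$ be the nonzero roots of $F_{2k+1}$. Then*
$$\mathrm M(T_n)^2=\prod_{i=1}^n\frac{|F_{2k}(\tau_i)|}{2}.\tag{4.2}$$

For $k=1$ the right side is $32/8=2^2$, and for $k=2$ it is $2196^2$.

Let $H_j$ satisfy (4.1) with $H_{-2}=H_{-1}=0$ and $H_0=1$, so that $H_{-3}=1$. For $j\ge0$, $H_j$ is a monic polynomial of degree $j$ in $q$. We have
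$$\begin{aligned}
F_j&=t(H_{j-1}+H_{j-2})-3H_{j-2}-H_{j-3}\\
&=\tfrac3t(H_{j-1}+H_{j-2})-H_j-3H_{j-1},
\end{aligned}\tag{4.3}$$
because all three expressions satisfy (4.1) and they agree for $j=0,1,2$.

Call a function on the quadrant $a,b\ge0$ a *solution* if it vanishes when $ab=0$ and is annihilated by $K$ at all points with $a,b\ge1$. The proof uses the two solutions $\omega$ and $\psi$ constructed in Lemmas 4.2 and 4.3 below.

*Proof of Theorem 4.1.* Put $h=2k$, so that $n=2h-1$. The algebra $\mathcal A=\mathbb Q[t,t^{-1}]/(F_{h+1})$ has basis $t^{2-h},\dots,t^h$. The Laurent polynomials
$$H_0,\ F_1,\ F_2,\ H_1,\ F_3,\ H_2,\ \dots,\ F_h$$
lie in the span of these monomials, and each contains a power of $t$ absent from its predecessors. Hence $H_0,\dots,H_{h-2},F_1,\dots,F_h$ is also a basis of $\mathcal A$. We compute determinants in $\mathbb Q\oplus\mathcal A$ with respect to this basis together with $(1,0)$.

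Set $\Psi(x)=(\omega(x),\psi(x))\in\mathbb Q\oplus\mathcal A$. Consider the following two sets of $n+1$ vertices of $T_{n+1}$:
$$\mathcal B=\{(1,1)\}\cup\{(a,2):1\le a\le n\},\qquad \mathcal C=T_{n+1}\setminus T_n.$$
For $\mathcal S\in\{\mathcal B,\mathcal C\}$, let $\Psi_{\mathcal S}$ be the square matrix with rows $\Psi(x)$, $x\in\mathcal S$. Let $\Phi_{\mathcal S}$ send a function $\phi$ on $T_{n+1}$ to the pair $\big((K\phi)|_{T_n},\ \phi|_{\mathcal S}\big)$. Clearly $\det\Phi_{\mathcal C}=\pm\det K_n$.

The equations on the line $a+b=r$ involve consecutive values on the line $a+b=r+1$, with coefficients $\pm1$. The set $\mathcal B$ contains one point of each such line. Thus $\Phi_{\mathcal B}$ can be inverted line by line over $\mathbb Z$, and $\det\Phi_{\mathcal B}=\pm1$.

The map $\Phi_{\mathcal C}\Phi_{\mathcal B}^{-1}$ is block triangular, with first diagonal block $I$. Its second diagonal block carries $\Psi_{\mathcal B}$ to $\Psi_{\mathcal C}$, since each coordinate of $\Psi$ is a solution. Therefore
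$$\det K_n\cdot|\det\Psi_{\mathcal B}|=|\det\Psi_{\mathcal C}|.\tag{4.4}$$

We have $\Psi(1,1)=(2,0)$. The values of $\psi$ on the rest of $\mathcal B$ are $4H_0,\dots,4H_{h-2}$ and $2F_1,\dots,2F_h$. Hence
$$|\det\Psi_{\mathcal B}|=2\cdot4^{h-1}\cdot2^h=2^{3h-1}.\tag{4.5}$$

By Lemma 4.3, the values of $\psi$ on $\mathcal C$ are, in $\mathcal A$, the products of $F_h$ with
$$2H_0,\dots,2H_{h-1},\qquad -F_1,\dots,-F_h.$$
Multiplication by $F_h$ on $\mathcal A$ has determinant $\prod_iF_h(\tau_i)$, and we factor this out. On $\mathcal C$, the function $\omega$ is nonzero only at the ends $(1,2h)$ and $(2h,1)$, where it equals $-1$. These ends correspond to $2H_{h-1}$ and $-F_1$, respectively.

It remains to find the coefficient of $F_1$ in $2H_{h-1}$. Multiply the first line of (4.3) for $F_{h+1}$ by $3/t$, and apply the second line. This gives
$$\tfrac3tF_{h+1}=-3F_h-6H_{h-1}+\tfrac6tH_{h-2}.$$
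An alternating sum of the second line of (4.3) gives
$$\tfrac3tH_{h-2}=\sum_{j=1}^{h-1}(-1)^{h-1-j}(F_j+H_j+3H_{j-1}).$$
As $h$ is even, it follows that in $\mathcal A$ the element $2H_{h-1}$ is $F_1$ plus a combination of the other basis vectors. Consequently
$$|\det\Psi_{\mathcal C}|=2^{h-1}\left|\det\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}\right|\prod_i|F_h(\tau_i)|=2^h\prod_i|F_h(\tau_i)|.\tag{4.6}$$
Equations (4.4)–(4.6) and Lemma 1.1(a) give (4.2). $\square$

**Lemma 4.2.** *Let $\omega(1,1)=2$, let $\omega(a,1)=\omega(1,a)=(-1)^{\lfloor(a-1)/2\rfloor}$ for $a\ge2$, and let $\omega=0$ elsewhere. Then $\omega$ is a solution.*

*Proof.* For $a\ge3$, the equations at $(a,1)$ and $(a,2)$ read
$$\omega(a-1,1)+\omega(a+1,1)=0,\qquad \omega(a+1,1)=(-1)^{a+1}\omega(a,1),$$
and both hold. The lines $a=1$ and $a=2$ give the mirror images of these equations. The four points with $a,b\le2$ are checked directly from (1.1). All other equations are trivial. $\square$

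**Lemma 4.3.** *There is a solution $\psi$ with values in $\mathbb Q[t,t^{-1}]$ such that $\psi(1,1)=0$ and, for $i,j\ge0$,*
$$\begin{aligned}
\psi(2i,2)&=4H_{i-1},\\
\psi(2i+1,2j)&=2(F_{i+j}H_{j-1}-F_{i+j+1}H_{j-2}),\\
\psi(2i,2j+1)&=F_{i+j+1}F_j-F_{i+j}F_{j+1}.
\end{aligned}\tag{4.7}$$

*Proof.* We superpose six plane waves, in the manner of the Bethe ansatz [6]. Let $y_1,y_2,y_3$ be the roots of
$$y^3-(q-3)y^2-(q+3)y-1.\tag{4.8}$$
They are distinct, as one sees by setting $q=0$. Choose square roots $z_r$ of the $y_r$ with $z_1z_2z_3=1$. Put
$$u_r=z_r+z_r^{-1},\qquad w_r=u_r^2=y_r+2+y_r^{-1},\qquad \beta=3/t+t .$$

From (4.8) we obtain
$$w_1+w_2+w_3=0,\qquad u_1u_2u_3=\prod_r(1+y_r)=-4,\qquad \prod_r(w_r-4)=4q^2.\tag{4.9}$$
Since $\beta^2=q^2+12$, the $w_r$ are the roots of $w^3-\beta^2w-16$. In particular,
$$w_r(\beta^2-w_r^2)=-16,\qquad\prod_r(\beta-w_r)=-16.\tag{4.10}$$

Define $E(a,b)$ to be $z_1^az_3^{-b}$ multiplied by
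$$4,\qquad u_1(\beta-w_1),\qquad u_2(\beta+w_3-w_1),\qquad u_3(\beta+w_3)$$
in the four cases of (1.1), respectively. Up to the factor $z_1^az_3^{-b}$, the four values of $KE$ are
$$-(\beta+w_3-w_1)(w_1+w_2+w_3),\qquad u_1(4+u_1u_2u_3),$$
$$4u_2-u_1u_3(w_1+w_3),\qquad u_3(4+u_1u_2u_3).$$
They all vanish by (4.9).

Let $\mathfrak S_3$ permute the $z_r$. Put $\Delta=\prod_{r<s}(y_r-y_s)$ and
$$\psi=\frac1\Delta\sum_{\pi\in\mathfrak S_3}\operatorname{sgn}(\pi)\,\pi(E).$$
A term involving only one of the $z_r$ contributes zero to this sum. This applies to $E(0,b)$ and $E(a,0)$, so $\psi$ is a solution. It also gives $\psi(1,1)=0$. Indeed,
$$E(1,1)=(y_1+y_3^{-1})(\beta+w_3-w_1),$$
and the mixed terms here add up to $y_1w_3-w_1y_3^{-1}=y_2^{-1}-y_2+2y_1-2y_3^{-1}$.

For Laurent polynomials $p$ and $p'$ in $y$, define
$$\Lambda(p)=\sum_r\frac{p(y_r)}{\prod_{s\ne r}(y_r-y_s)},\qquad [p,p']=\frac1\Delta\sum_\pi\operatorname{sgn}(\pi)\,p(y_{\pi(1)})\,p'(y_{\pi(2)}).$$
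Then $\Lambda(y^{j+2})=H_j$, and
$$[p,p']=\Lambda(p)\Lambda(yp')-\Lambda(yp)\Lambda(p').\tag{4.11}$$
To verify (4.11), note that both sides are alternating and depend only on $p,p'$ modulo (4.8). Both vanish for $p'=1$, and both equal 1 for $(p,p')=(y^2,y)$.

Let $g_j=y^j(1+y)(\beta-2-y-y^{-1})$. Adding the two lines of (4.3) gives
$$\Lambda(g_j)=(\beta-3)(H_{j-1}+H_{j-2})-H_j-H_{j-3}=2F_j.$$
By (4.9) and (4.10),
$$g_j(y_1)g_j(y_2)g_j(y_3)=64,\qquad g_j(y_3)\cdot y_3^{-j}(1+y_3^{-1})(\beta+w_3)=-16 .$$
Using also $y_3^{-1}=y_1y_2$, we find
$$\begin{aligned}
E(2i,2)&=4\,y_1^{i+1}y_2,\\
E(2i+1,2j)&=g_{i+j}(y_1)\,y_2^{\,j},\\
E(2i,2j+1)&=-\tfrac14\,g_{i+j}(y_1)\,g_j(y_2).
\end{aligned}$$
Now (4.11) yields (4.7).

Finally, solving line by line expresses every value of $\psi$ as an integer combination of $\psi(1,1)$ and the $\psi(a,2)$. So all values lie in $\mathbb Q[t,t^{-1}]$. $\square$

## 5. Asymptotics

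Set
$$\kappa=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\big(6+2\cos x+2\cos y+2\cos(x+y)\big)\,dx\,dy .$$
The number $\kappa/4\approx0.4286$ is the known dimer entropy per site of the triangular lattice [5]. Let $\mu>1$ be defined by $\mu+\mu^{-1}=1+\sqrt3$.

**Theorem 5.1.** *There is a $\delta>0$ such that, for $n\equiv0,3\pmod4$,*
$$\log\mathrm M(T_n)=\frac\kappa8(n+2)^2-\frac32(n+2)\log\mu+\frac13\log108+O(e^{-\delta n}).\tag{5.1}$$

*Proof.* First let $n=4k$ and $h=2k+1$. The function $G(y)=\log\sum_r|1+y_r|^2$ is real analytic on the torus $|y_r|=1$, $y_1y_2y_3=1$. By (2.3) and inclusion–exclusion,
$$6\log\mathrm M(T_n)=\sum_{y\in\Gamma_h}G(y)-3\sum_{w^{3h}=1}G(w,w,w^{-2})+2\sum_{w^3=1}G(w,w,w).$$
The last sum is $\log(12\cdot3\cdot3)$. The first two sums have $3h^2$ and $3h$ terms. Since Fourier coefficients of analytic functions decay exponentially, each equals its number of terms times the corresponding mean value, up to an exponentially small error.

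The first mean value is $\kappa$. With $\zeta=e^{2\pi\sqrt{-1}/3}$, the second is the mean of $\log|2\cos x-2\zeta|^2$. By Jensen's formula it equals $2\log|z|$, where $z+z^{-1}=2\zeta$ and $|z|>1$. Since $|z|+|z|^{-1}=|\zeta-1|+|\zeta+1|=\sqrt3+1$, we have $|z|=\mu$. This proves (5.1) for $n=4k$.

Now let $n=4k-1$ be large, and apply Lemma 5.2 below with $d=\lfloor n/C\rfloor$. At $n$, $n+1$, $n+5$ and $n+9$, the function $\log\mathrm M$ is exponentially close to a single quadratic polynomial. At the last three points it is also exponentially close to the quadratic in (5.1). Lagrange interpolation shows that the two quadratics are exponentially close at $n$. $\square$

**Lemma 5.2.** *There are constants $C$ and $\rho<1$ with the following property. For each $d\ge1$ there is a polynomial $Q_d$ of degree at most two such that*
$$|\log\mathrm M(T_n)-Q_d(n)|\le Cn^2\rho^d$$
*whenever $n\ge Cd$ and $n\equiv0,3\pmod4$.*

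*Proof.* We make one more change of coordinates, along the boundary. Assume $n\ge8$, and let $x_1,x_2,\dots$ be the boundary cycle of $T_n$, listed counterclockwise. Let $o_j$ be the point outside $T_n$ adjacent to both $x_j$ and $x_{j+1}$. Put $\eta_j=K_{o_jx_j}K_{o_jx_{j+1}}$. Let $m_j=2$ if $x_j$ is a corner, and $m_j=1$ otherwise.

Define a square matrix $Z$ as follows. The coordinates of $Z\phi$ are the values of $\phi$ at the interior vertices, together with the differences
$$\phi(x_j)/m_j-\eta_j\,\phi(x_{j+1})/m_{j+1}.\tag{5.2}$$

*Factoring $K_n$ through $Z$.* By (1.1), the solution $\omega$ of Lemma 4.2 makes the differences (5.2) vanish along the sides $a=1$ and $b=1$, away from the third side.

The boundary neighbors of any vertex $x$ lie on a shortest arc having at most four edges. After a rotation, which Lemma 1.1(c) permits, we may assume that $x$ has $c\ge4$. The linear form $\phi\mapsto K_n\phi(x)$ vanishes on $\omega$. It is therefore a unique combination of the values at the interior neighbors of $x$ and the differences (5.2) along that arc.

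Thus $K_n=K'Z$, where $K'$ has bounded entries and bounded range, and each row of $K'$ is determined by the local configuration. By Theorem 3.1, $K_n$ is invertible. Hence so is $Z$, and
$$|\det Z|=\tfrac18\,\Big|1-\prod_j\eta_j\Big|=\tfrac14 .$$

*A lower bound for $K'$.* We claim that $\|K_n\phi\|\ge\|Z\phi\|$ for real $\phi$. Extend $\phi$ by zero. By Lemma 1.1(b),
$$\|K\phi\|^2=3\|\phi\|^2+\sum_{(a,b)\in\mathbb Z^2}\big(\phi(a,b)+\phi(a+2,b)+\phi(a,b+2)\big)^2.$$
For each of the coordinates $a,b,c$ of a vertex $x\in T_n$ that is at most 2, one of these triples meets $T_n$ only in $x$. If $\nu(x)$ is the number of such coordinates, then
$$\|K\phi\|^2\ge\sum_x(3+\nu(x))\,\phi(x)^2 .$$

To obtain $\|K_n\phi\|^2$, we subtract the contributions of the points outside $T_n$. These are $(\phi(x_j)+\eta_j\phi(x_{j+1}))^2$ for each boundary edge, and $2\phi(x)^2$ for each corner $x$.

We have $\nu=2$ at the corners and their neighbors, and $\nu=1$ at the other boundary vertices. So the boundary terms can be distributed over the boundary edges as follows. An edge not containing a corner, with end values $p$ and $p'$, receives
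$$2p^2+2p'^2-(p+\eta p')^2=(p-\eta p')^2 .$$
An edge with value $p$ at a corner receives
$$\tfrac32p^2+3p'^2-(p+\eta p')^2=2(p/2-\eta p')^2 .$$
Each interior vertex contributes at least $3\phi(x)^2$. This proves the claim.

*Counting local contributions.* The matrix $Y=K'^{\mathsf T}K'$ therefore has spectrum in a fixed interval $[1,C_0]$, and $\mathrm M(T_n)^4=\frac1{16}\det Y$. Let $p_d$ be the Taylor polynomial of degree $d$ of the logarithm at $C_0$. For some $\rho<1$,
$$\log\det Y=\operatorname{tr}p_d(Y)+O(n^2\rho^d).$$

Index the rows of $Y$ by the vertices, representing each boundary edge by its first vertex. Let $\ell$ be a sufficiently large constant multiple of $d$. A diagonal entry of $p_d(Y)$ then depends only on the triple
$$\big(\min(a,\ell),\ \min(b,\ell),\ \min(c,\ell)\big).$$
Indeed, vertices with the same triple have neighborhoods that are translates of one another, and the sign changes in Lemma 1.1(c) only conjugate $Y$ by a diagonal matrix.

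For $n\ge3\ell$, the number of vertices with a given triple is a polynomial in $n$ of degree at most two. Hence so is $\operatorname{tr}p_d(Y)$, and the lemma follows. $\square$

## 6. Some open problems

Theorem 2.1 replaces $T_{4k}$ by a graph with about a quarter as many vertices. By Theorem 5.1, the numbers $\mathrm M(T_{4k-1})$ behave asymptotically as if the same reduction held for a triangle of half-integer side. Is there a natural weighted graph on about $2k^2$ vertices whose determinant is $\mathrm M(T_{4k-1})$?

The product in (4.2) also makes sense for $n\equiv1\pmod4$, using $F_{(n+1)/2}$ and the roots of $F_{(n+3)/2}$. For $n=5$ it equals $28^2$, although $T_5$ has no perfect matching. It would be interesting to relate these products to matchings that omit one boundary vertex.

Finally, the construction in Lemma 4.3 is specific to a corner of $60^\circ$. We do not know whether rhombi or hexagons in the triangular lattice admit formulas like (2.3) or (4.2).
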